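\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\kb}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\cmp}{\textup{CMP}\,}
\newcommand{\scmp}{\underline{\textup{CMP}}\,}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title{2-Calabi-Yau tilted algebras of finite Cohen-Macaulay type}
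\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complex 2-Calabi-Yau tilted algebras of finite Cohen-Macaulay type up to singular equivalence. The blocks of their stable syzygy categories are the 2-cluster categories of Dynkin type, the stable categories of certain self-injective Nakayama algebras, and the members of one exceptional family of type $\mathbb D$. For a Jacobian algebra of finite Cohen-Macaulay type, we prove that the potential is nondegenerate if and only if it is rigid, and that this holds if and only if the stable syzygy category is a 2-cluster category.

As a consequence, a nondegenerate Jacobian algebra of finite Cohen-Macaulay type is determined by its quiver. We also disprove the conjecture of Schiffler and Serhiyenko that indecomposable syzygies over dimer tree algebras are $\tau$-rigid.
\end{abstract}

\maketitle

\section{Introduction}

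In this paper, we determine the syzygy categories of all 2-Calabi-Yau tilted algebras that have only finitely many indecomposable syzygies. The ground field is $\kb=\mathbb C$.

The class of 2-Calabi-Yau tilted algebras contains the cluster-tilted algebras and all finite-dimensional Jacobian algebras \cite{A2}. By a theorem of Keller and Reiten \cite{KR}, the syzygies over such an algebra $B$ are its Cohen-Macaulay modules, and their stable category $\scmp B$ is 3-Calabi-Yau. This category is also the singularity category of $B$ \cite{Bu}. We call $B$ \emph{CM-finite} if $\scmp B$ has finitely many indecomposable objects.

Schiffler and Serhiyenko proved that dimer tree algebras, although usually wild, are CM-finite, and that $\scmp B$ is then a 2-cluster category of type $\mathbb A$ \cite{SS1,SS2}. In \cite{SS3} they found algebras of types $\mathbb D$ and $\mathbb E$. They observed that all their examples produce 2-cluster categories and suggested that a general phenomenon lies behind this. In \cite{SS4} they name the classification of CM-finite 2-Calabi-Yau tilted algebras as a motivating goal of their work. We carry out this classification up to singular equivalence, and we show that the general phenomenon is the nondegeneracy of the potential.

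\subsubsection*{Main results}
Let $\Delta$ be a Dynkin diagram of type $\mathbb A$, $\mathbb D$ or $\mathbb E$ with Coxeter number $h$. For $a\ge1$, consider the triangulated orbit category \cite{K1}
\[\calc(\Delta,a)=\cald^b(\textup{mod}\,\kb\Delta)/\tau^a.\]
For $a=h+1$ it is equivalent to the 2-cluster category $\cald^b(\textup{mod}\,\kb\Delta)/\tau^{-1}[2]$.

\begin{thm}\label{thm A}
A triangulated category is equivalent to $\scmp B$ for some CM-finite 2-Calabi-Yau tilted algebra $B$ if and only if it is a finite product of categories $\calc(\Delta,a)$ of the following kinds.
\begin{itemize}
\item[(i)] $\Delta$ is arbitrary and $a=h+1$.
\item[(ii)] $\Delta=\mathbb A_n$ and $a$ is a proper divisor of $n+2$.
\item[(iii)] $\Delta=\mathbb D_{3m-1}$ and $a=2m-1$, with $m\ge2$.
\end{itemize}
Every such product is realized by a Jacobian algebra.
\end{thm}

The categories (ii) come from an oriented cycle whose potential is a power of the cycle. The categories (iii) are quotients of 2-cluster categories by a group of order three, and the algebras realizing them appear to be new.

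The potentials that categorify cluster algebras are the nondegenerate ones. For these, only the first kind occurs.

\begin{thm}\label{thm B}
Let $B=\Jac(Q,W)$ be finite-dimensional and CM-finite. Then the following are equivalent.
\begin{itemize}
\item[(a)] The potential $W$ is nondegenerate.
\item[(b)] The potential $W$ is rigid.
\item[(c)] $\scmp B$ is a product of 2-cluster categories of Dynkin type.
\end{itemize}
\end{thm}

Without CM-finiteness, (a) does not imply (b), as the Jacobian algebras of closed surfaces show \cite{La}. Theorem~\ref{thm B} extends several properties of dimer tree algebras to arbitrary quivers.

\begin{corollary}\label{cor C}
Let $B=\Jac(Q,W)$ be finite-dimensional and CM-finite, with $W$ nondegenerate.
\begin{itemize}
\item[(a)] A block of $\scmp B$ of rank $n$ and Coxeter number $h$ contains $n(h+1)$ indecomposable syzygies. They are rigid, and their $\Omega$-periods divide $2(h+1)$.
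\item[(b)] The quiver $Q$ has a reddening sequence.
\item[(c)] Among the algebras satisfying these hypotheses, $B$ is determined by $Q$.
\item[(d)] If $\rad B$ has no projective summand, then $B$ is determined among these algebras by the family of objects $\rad P(i)$ in the category $\scmp B$.
\end{itemize}
\end{corollary}

For a dimer tree algebra, the family in (d) is the checkerboard pattern of \cite{SS2}. Schiffler and Serhiyenko conjectured that, in that case, the syzygies in (a) are even $\tau$-rigid \cite{SS1,SS2,SS3}. In the appendix we give a counterexample with nine vertices.

\subsubsection*{A few words about the proof}
In Section~\ref{sect blocks}, we restrict the possible Auslander-Reiten quivers using two facts: every syzygy is filtered by bricks, and the Auslander algebra of the syzygies has finite global dimension. The family (iii) is constructed in Section~\ref{sect D}.

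The main step of Theorem~\ref{thm B} is to show that a block of kind (ii) forces $W$ to be degenerate. We do this in Section~\ref{sect traces} by a deformation argument. Unless $Q$ has a loop, such a block yields a combination of cycles $c$ for which the potential $W+tc$ has non-nilpotent representations. If $W$ were nondegenerate, CM-finiteness would allow us to compute the dimension of the Jacobian algebra from $F$-polynomials, and this dimension leaves no room for such representations. The proofs are assembled in Section~\ref{sect proof}.

\subsubsection*{Related work}
The Auslander-Reiten quivers of finite triangulated categories were determined by Xiao and Zhu \cite{XZ} and Amiot \cite{A1}, following Riedtmann. As noted in \cite{SS4}, their results imply that each block of a finite category $\scmp B$ is covered by a 2-cluster category. This is our starting point. Theorems~\ref{thm A} and \ref{thm B} say which coverings occur and when the covering is trivial.

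Earlier computations treat cluster-tilted algebras of Dynkin type \cite{CGL}, polygon-tree algebras \cite{Lu} and gentle algebras \cite{Ka}. For 3-preprojective algebras, Iyama and Oppermann identified $\scmp B$ with a generalized cluster category \cite{IO}, using a grading that is not available in our setting. Our use of Lenzing's theorem \cite{Le} is akin to the use of the no loops theorem as an obstruction in \cite{KKP}. Proposition~\ref{prop rigid} is in the spirit of the computation of the Hochschild homology of singularity categories in \cite{WAK}.

\subsubsection*{Future directions}
We do not list the algebras within a singular equivalence class. In view of Corollary~\ref{cor C}(d), the remaining problem is to characterize the families of objects in a 2-cluster category that occur as radicals. It would also be interesting to treat fields of positive characteristic.

\section{Preliminaries}
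Algebras are basic, modules are finite-dimensional right modules, and paths are composed from left to right. We write $D=\Hom_\kb(-,\kb)$, and we denote the arrow ideal of a path algebra by $J$. The projective and simple modules at a vertex $i$ are $P(i)$ and $S(i)$. A \emph{brick} is a module whose endomorphism ring is $\kb$.

\subsection{Cohen-Macaulay modules}
Let $B$ be 2-Calabi-Yau tilted, that is, the endomorphism algebra of a cluster-tilting object in a Hom-finite 2-Calabi-Yau triangulated category. Then $B$ is Gorenstein of dimension at most one \cite{KR}. Hence the category $\cmp B$ of submodules of projective modules consists of the modules $M$ with $\Ext^1_B(M,B)=0$. It is closed under submodules and extensions, and it is a Frobenius category.

The stable category $\scmp B$ has shift $[1]=\Omega^{-1}$ and Serre functor $\nu=[3]$, so its Auslander-Reiten translation is $\tau=[2]$. Through the equivalence with the singularity category \cite{Bu}, every module defines an object of $\scmp B$. The natural map
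\[\Ext^p_B(M,N)\longrightarrow\Hom_{\scmp B}(M,N[p])\]
is bijective for $p\ge2$. For $p=1$ it is surjective, and it is bijective if $M$ is a syzygy.

If $B$ is CM-finite, we let $\Lambda$ be the endomorphism algebra of the sum of all indecomposable syzygies, including the projective ones. Since $\cmp B$ is closed under kernels, $\Lambda$ has global dimension at most two. Lenzing's theorem \cite{Le} says that nilpotent elements in an algebra of finite global dimension are sums of commutators. Thus
\begin{equation}\label{eq Lenzing}
\rad\Lambda\subseteq[\Lambda,\Lambda].
\end{equation}

\subsection{Quivers with potentials}
We follow \cite{DWZ}, except that quivers may have loops. When we write $B=\Jac(Q,W)$, all terms of $W$ have length at least three, so that $Q$ is the quiver of $B$. The potential is \emph{nondegenerate} if no iterated mutation of $(Q,W)$, including $(Q,W)$ itself, has loops or 2-cycles. If $B$ is finite-dimensional, $W$ is \emph{rigid} if $\rad B\subseteq[B,B]$. In that case $Q$ has no loops, as one sees in $B/\rad^2B$, and $W$ is nondegenerate by \cite[Section 8]{DWZ}.

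If $B$ is finite-dimensional, then $B=\End(T)$ for the canonical cluster-tilting object $T$ in the cluster category of $(Q,W)$ \cite{A2}. We need the following part of the categorification of cluster algebras.

\begin{thm}\label{thm cat}\cite{KY,FK,Pl}
Suppose that $W$ is nondegenerate, and let $X$ be the $j$-th summand of the object obtained from $T$ by a sequence of mutations. Then the index of $X$ is the $g$-vector, and the $F$-polynomial of the module $\Hom(T,X[1])$ is the $F$-polynomial, of the corresponding cluster variable. In particular, the index of $X$ and $\dim\Hom(T,X[1])$ depend only on $Q$, $j$ and the sequence.
\end{thm}

\subsection{Finite triangulated categories}
A \emph{block} is a nonzero Hom-finite algebraic triangulated category, with split idempotents and finitely many indecomposables, that is not a product of two nonzero triangulated categories. If $B$ is CM-finite then $\scmp B$ is a finite product of blocks. A block is \emph{standard} if its category of indecomposables is the mesh category of its Auslander-Reiten quiver.

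Let $\rho$ be the glide reflection of $\ZZ\mathbb A_{2m}$ with $\rho^2=\tau^{-1}$.

\begin{thm}\label{thm finite}\cite{XZ,A1,K2}
\begin{itemize}
\item[(a)] The Auslander-Reiten quiver of a block is $\ZZ\Delta/G$ with $\Delta$ Dynkin. The group $G$ is generated either by $\tau^a\phi$, where $a\ge1$ and $\phi$ is an automorphism of finite order induced by a symmetry of $\Delta$, or by an odd power of $\rho$.
\item[(b)] If $X,Y$ are the images of the vertices $x,y$ of $\ZZ\Delta$, then
\[\Hom(X,Y)\cong\textstyle\bigoplus_{g\in G}\Hom(x,gy),\]
where the right hand side is computed in $\cald^b(\textup{mod}\,\kb\Delta)$. Moreover $X[1]$ is the image of $x[1]$.
\item[(c)] Standard blocks with isomorphic translation quivers are triangle equivalent.
\end{itemize}
\end{thm}

We recall some facts about $\cald^b(\textup{mod}\,\kb\Delta)$. Let $\ell(x,y)\in\ZZ$ be the signed horizontal distance in $\ZZ\Delta$, each arrow having length one. Then $\ell(x,x[1])=h$ and $x[2]=\tau^{-h}x$, and
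\begin{equation}\label{eq range}
\Hom(x,y)\ne0\quad\Longrightarrow\quad 0\le\ell(x,y)\le h-2.
\end{equation}
In type $\mathbb D_n$, a vertex is called \emph{short} if it lies in one of the two $\tau$-orbits of the short arms (for $n=4$ we fix two arms). For such a vertex,
\begin{equation}\label{eq short}
\Hom(x,\tau^{-j}x)\neq0\quad\Longleftrightarrow\quad j\text{ is even and }0\le j\le n-2.
\end{equation}

Finally, let $\Gamma$ be the Auslander-Reiten quiver of a block. The Auslander-Reiten triangles give projective presentations of the radicals of the representable functors. Hence the category of indecomposables is the quotient of the completed path category of $\Gamma$ by one relation $\mathsf r_x$ from $x$ to $\tau^{-1}x$ for each vertex $x$. This relation is a combination, with nonzero coefficients, of the paths of length two in the mesh, plus longer paths.

\section{The possible blocks}\label{sect blocks}
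In this section, $B$ is a CM-finite 2-Calabi-Yau tilted algebra. We show that the blocks of $\scmp B$ belong to the list in Theorem~\ref{thm A}. Since $\tau=[2]$ in $\scmp B$, Theorem~\ref{thm finite}(b) implies that $\tau^{h+1}$ acts trivially on the quiver $\ZZ\Delta/G$ of a block.

\subsection{Bricks and a parity count}
\begin{lemma}\label{lem brick}
Every syzygy has a filtration whose factors are syzygies and bricks. In particular, every block of $\scmp B$ contains an object with endomorphism ring $\kb$.
\end{lemma}
\begin{proof}
A nonzero syzygy that is not a brick has a nonzero non-invertible endomorphism. Its kernel and image are smaller syzygies, so the first claim follows by induction. The projection onto a block is a nonzero triangle functor, and hence it does not vanish on all bricks.
\end{proof}

\begin{lemma}\label{lem parity}
Fix a block with quiver $\ZZ\mathbb D_n/\tau^a$. For a syzygy $M$, let $\chi(M)\in\ZZ/2$ be the number of indecomposable summands of $M$ that are short vertices of this block. Then $\chi$ is additive on short exact sequences in $\cmp B$.
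\end{lemma}
\begin{proof}
Every mesh contains zero or two short vertices, so $\chi$ is additive on Auslander-Reiten sequences. Given an exact sequence $0\to X\to Y\to Z\to0$, the cokernel of $\Hom(-,Y)\to\Hom(-,Z)$ is a $\Lambda$-module whose projective resolution is given by this sequence. Its composition factors are simple modules at non-projective syzygies, and their resolutions are given by Auslander-Reiten sequences. Therefore $[X]-[Y]+[Z]$ is a sum of Auslander-Reiten relations in $K_0(\textup{proj}\,\Lambda)=K_0(\textup{mod}\,\Lambda)$.
\end{proof}

\subsection{M\"obius strips}
\begin{lemma}\label{lem mobius}
No block of $\scmp B$ has quiver $\ZZ\mathbb A_{2m}/\rho^a$ with $a$ odd.
\end{lemma}
\begin{proof}
Suppose there is such a block. Since $\tau^{h+1}=\rho^{-4(m+1)}$ acts trivially, $a$ divides $m+1$. If $a\in\{1,3\}$, then $\nu=\rho^{2m-1}$ lies in $G$. Every endomorphism ring in the block then has dimension at least two, contradicting Lemma~\ref{lem brick}.

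Now let $a\ge5$, so that $m\ge4$. Write the vertices of $\ZZ\mathbb A_{2m}$ as pairs $(t,y)$ with $t\in\ZZ$, $y\in t+\frac12+2\ZZ$ and $|y|<m$. The arrows are $(t,y)\to(t+1,y\pm1)$, and $\rho(t,y)=(t+1,-y)$. Up to rotation, the closed paths of length $a$ in the quotient correspond to the infinite paths $(t,y_t)_{t\in\ZZ}$ with $y_{t+a}=-y_t$. These satisfy $|y_t|\le a/2\le m-\frac32$, so they avoid the boundary rows.

If $y_{t-1}=y_{t+1}$, the \emph{flip} at $t$ replaces $y_t$ by $2y_{t-1}-y_t$, and does the same at all positions congruent to $t$ modulo $a$. The mesh involved has two middle terms. The quadratic part of its relation makes the path and its flip proportional, with a nonzero factor that depends only on the mesh. Call a flip \emph{descending} if it lowers $|y_t|$. Each flip is descending in exactly one direction, and the only path without a descending flip is the zigzag with all $|y_t|=\frac12$. Two different descending flips of the same path occur at non-adjacent positions, so they commute, with the same factors in either order.

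By induction on $\sum_{t=1}^a|y_t|$, there is therefore a function $\theta$ on these paths that takes the value $1$ on the zigzag and respects all the proportionalities. Extend $\theta$ by zero to all other paths. The resulting linear form vanishes on commutators. It also vanishes on the ideal generated by the $\mathsf r_x$, because the non-quadratic terms of $\mathsf r_x$ have length at least $a+2$. Thus $\theta$ is defined on the algebra of the block, which is a quotient of $\Lambda$. The zigzag lies in the radical, so this contradicts \eqref{eq Lenzing}.
\end{proof}

\subsection{The Auslander-Reiten quivers}
\begin{prop}\label{prop list}
Every block of $\scmp B$ has quiver $\ZZ\Delta/\tau^a$, with $(\Delta,a)$ as in Theorem~\ref{thm A}.
\end{prop}
\begin{proof}
By Lemma~\ref{lem mobius}, $G$ is generated by some $\tau^a\phi$. Since $\tau^{h+1}$ acts trivially, we have $h+1=ra$ and $\phi^r=1$ for an integer $r$. If $\phi\ne1$ then $h$ is even, so $r$ is odd and $\phi$ has order three. This forces $\Delta=\mathbb D_4$, where $h+1=7$, a contradiction. Hence $\phi=1$. It remains to consider the types $\mathbb D$ and $\mathbb E$ with $r>1$.

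In type $\mathbb E$, the number $h+1\in\{13,19,31\}$ is prime, so $a=1$. Let $\Pi$ be the preprojective algebra of $\Delta$. The endomorphism ring of the object at a vertex $v$ has the same dimension as $e_v\Pi e_v$. Now $v$ is the middle vertex of a subdiagram $\mathbb A_3$ or the end of the long arm of a subdiagram of type $\mathbb D$. The preprojective algebra of this subdiagram is a quotient of $\Pi$, and its Nakayama permutation fixes $v$. So $\dim e_v\Pi e_v\ge2$ for all $v$, contradicting Lemma~\ref{lem brick}.

In type $\mathbb D_n$, with $n\ge 4$, we have $ra=2n-1\ge7$, and both $r$ and $a$ are odd. If $r\ge5$ then $(r-4)a\ge3$, which means $2a\le n-2$. By \eqref{eq short}, no short vertex is then a brick. Lemmas~\ref{lem brick} and \ref{lem parity} imply that $\chi$ vanishes identically, which is absurd. Hence $r=3$, and we are in case (iii).
\end{proof}

\subsection{Standardness}
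\begin{lemma}\label{lem standard}
Every block with quiver $\Gamma=\ZZ\Delta/\tau^a$ is triangle equivalent to $\calc(\Delta,a)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm finite}(c), it suffices to show that such a block is standard. For an arrow $\alpha\colon x\to y$, let $\alpha^*$ be the arrow $y\to\tau^{-1}x$. An orientation of $\Delta$ gives signs with $\epsilon(\alpha^*)=-\epsilon(\alpha)$, and the mesh category is defined by the relations $\mu_x=\sum_{s(\alpha)=x}\epsilon(\alpha)\alpha\alpha^*$.

First we make the quadratic part of $\mathsf r_x$ equal to $\mu_x$. Choose a root of the tree $\Delta$ and treat the $\tau$-orbits in order of distance from the root. In each mesh, we correct the term pointing towards the root by rescaling $\mathsf r_x$, and each other term by rescaling its second arrow. This does not affect the meshes already treated.

Suppose that $\mathsf r_x\equiv\mu_x$ modulo $J^\ell$ for all $x$, with $\ell\ge3$. The errors of length $\ell$ form an element of the space $V_\ell$ spanned by all paths of length $\ell$ from some $x$ to $\tau^{-1}x$. A substitution $\alpha^*\mapsto\alpha^*+q$, with $q$ of length $\ell-1$, changes this element by $\epsilon(\alpha)(\alpha q-q\alpha^{**})$. Changing the generators $\mathsf r_x$ by multiples of each other changes it by an arbitrary element of $V_\ell$ in the mesh ideal.

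The space $V_\ell$ is zero unless $\ell\equiv2\pmod{2a}$. In the latter case, note that $\ell$ moves $\alpha q\mapsto q\alpha^{**}$ take a path to its $\tau^{-1}$-translate. So the quotient of $V_\ell$ by both kinds of changes is the degree $\ell$ part of $\Pi/[\Pi,\Pi]$, where $\Pi$ is the preprojective algebra of $\Delta$. In characteristic zero, $\Pi/[\Pi,\Pi]$ vanishes in positive degrees \cite{MOV,EE}. We can therefore pass from $\ell$ to $\ell+1$. Since $J$ is nilpotent both in the block and in the mesh category, finitely many steps suffice.
\end{proof}

\section{An exceptional family of type $\mathbb D$}\label{sect D}
In this section, we realize the categories of kind (iii). Let $m\ge2$, and put $n=3m-1$ and $a=2m-1$. Let $Q$ be the quiver
\[\xymatrix@C30pt@R22pt{
1\ar[r]_{\beta_1}\ar@/^16pt/[rrrr]^{\delta}&2\ar[r]&\cdots\ar[r]&m-1\ar[r]_-{\beta_{m-1}}&m\ar@/^8pt/[dll]^{\gamma}\\
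&&0\ar@/^8pt/[ull]^{\alpha}\ar@(dl,dr)[]_{x}}\]
Write $\beta=\beta_1\cdots\beta_{m-1}$, and let $B=\Jac(Q,W)$ with
\[W=\tfrac13x^3-x\alpha\beta\gamma+\alpha\delta\gamma.\]

\begin{thm}\label{thm D}
The algebra $B$ is finite-dimensional, and $\scmp B\cong\calc(\mathbb D_n,a)$.
\end{thm}

\subsection{The projective modules}
The relations of $B$ are
\[\alpha\beta\gamma=x^2,\qquad\delta\gamma=\beta\gamma x,\qquad\alpha\delta=x\alpha\beta,\qquad\gamma\alpha=0,\qquad p_i=0\quad(1\le i<m),\]
where $p_i=\beta_{i+1}\cdots\beta_{m-1}\gamma x\alpha\beta_1\cdots\beta_{i-1}$. They imply $\gamma x^2=0$, $x^2\alpha=0$ and $x^4=0$. Read all these equations as rewriting rules from left to right. Each of the three binomial rules lowers the total number of letters $\alpha$ and $\delta$. The only overlap of two binomial rules is $\alpha\delta\gamma$, which reduces to $x^3$ in both ways. In each overlap of a binomial rule with a monomial one, the binomial rule produces a path containing $\gamma x^2$, $x^2\alpha$, $x^4$, $p_1$ or $p_{m-1}$. By the diamond lemma, $B$ is finite-dimensional, with the following bases.
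\begin{itemize}
\item $P(0)$ has the basis $x^j$ $(0\le j\le3)$ and $x^j\alpha\beta_1\cdots\beta_i$ $(j=0,1,\ 0\le i<m)$.
\item $P(1)$ has the basis consisting of $\delta$ and the prefixes of $\beta\gamma x$.
\item For $j\ge2$, the proper prefixes of $p_{j-1}$ form a basis of $P(j)$. This module is uniserial with factors $j,\dots,m,0,0,1,\dots,j-2$.
\end{itemize}

Grade $B$ by $\deg\alpha=\deg\beta_i=0$, $\deg x=\deg\delta=1$ and $\deg\gamma=2$, so that $W$ has degree three. Let $\cald$ be the graded singularity category, and let $\sh d$ raise degrees by $d$. The modules $S(j)$ are placed in degree zero. We claim that in $\cald$
\begin{equation}\label{eq syz}
S(j)[-2]\cong S(j-1)\sh3\quad(2\le j\le m),\qquad S(1)[-1]\cong S(m)\sh1.
\end{equation}
Indeed, for $2\le j<m$ the kernel of $\beta_j\colon P(j+1)\to P(j)$ is the socle $S(j-1)\sh3$. The kernel of $\gamma\colon P(0)\sh2\to P(m)$ contains $\alpha B\cong P(1)\sh2$, and the quotient is spanned by $x\alpha\beta_1\cdots\beta_{m-2}$. Finally, $\rad P(1)$ contains $\beta_1B\cong P(2)$, and the quotient is spanned by $\delta$.

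\subsection{Morphisms in the graded category}
Put $Y=S(0)$ and $X_j=S(1)[2j-2]\sh{3j-3}$ for $j\in\ZZ$. By \eqref{eq syz}, we have $X_j\cong S(j)$ for $1\le j\le m$, and $X_j[-1]\cong X_{j+m-1}\sh1$. Applying the last formula three times gives the first of the following isomorphisms, and the second follows.
\begin{equation}\label{eq shifts}
X_j[-1]\cong X_{j+n-1},\qquad X_j\sh1\cong X_{j+a}.
\end{equation}
We write $\Hom^*(U,V)=\bigoplus_p\Hom_\cald(U,V[p])$.

\begin{lemma}\label{lem homs}
The spaces $\Hom_\cald(X_i,X_j)$, $\Hom_\cald(X_i,Y)$ and $\Hom_\cald(Y,X_i)$ are one-dimensional if, respectively,
\[i-j\in\{0,n-2\},\qquad i=0,\qquad i=2-n,\]
and they are zero otherwise. Moreover $\Hom^*(Y,Y)=\kb$, and the Serre functor $\nu$ of $\cald$ acts on $Y$ and on the $X_j$ as $[3]\sh3$.
\end{lemma}
\begin{proof}
The cyclic derivatives of $W$ form a minimal system of relations. Indeed, each has a term ($x^2$, $\delta\gamma$, $\alpha\delta$, $\gamma\alpha$ or $p_i$) that occurs in no other relation and contains no term of a relation as a proper subpath. Hence $\dim\Hom_\cald(S(i),S(j)\sh d[p])$ is the number of relations from $i$ to $j$ of degree $d$ if $p=2$. For $p=1$ it is at most the number of arrows from $i$ to $j$ of degree $d$. Equality holds because the sums over $d$ agree, by the 3-Calabi-Yau property.

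By \eqref{eq shifts} we have $S(j)\sh{-d}[-p]\cong X_{j-da+p(n-1)}$ for $1\le j\le m$. Every integer occurs as such an index with $p\in\{1,2\}$, and also with $p\in\{-1,-2\}$. So the three spaces can be read off from the arrows and relations. Those from a vertex $j\ge1$ to $1$ are the relations $p_1$ and $\gamma\alpha$. They give morphisms to $X_1$ from $X_1$ and $X_{n-1}$. Those from a vertex $j\ge1$ to $0$ are $\gamma$ and $\partial_\alpha W$, and both describe $\Hom_\cald(X_0,Y)$. Those from $0$ to a vertex $j\ge1$ are $\alpha$ and $\partial_\gamma W$, and both describe $\Hom_\cald(Y,X_{2-n})$.

The module $Y$ is a syzygy, since $x^3$ lies in the socle of $P(0)$. As $Q$ has no cycle of degree zero, the nonzero radical maps generate a strict partial order on the indecomposable graded projectives. In the minimal complete resolution of $Y$, each indecomposable summand of each term has a nonzero map to the next term and receives one from the previous term. So the projective cover $P(0)$ of $Y$ occurs in no other term, and $\Hom^*(Y,Y)=\kb$.

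Graded Auslander-Reiten duality provides the Serre functor $\nu$. If $U$ is indecomposable, then $\nu U\cong U[3]$ after forgetting the grading, so $\nu U\cong U[3]\sh d$ for some $d$. The conditions $\Hom_\cald(Y,\nu X_0)\ne0$ and $\Hom_\cald(X_{2-n},\nu Y)\ne0$ force $d=3$ in both cases.
\end{proof}

In particular $\nu X_i\cong X_{i+2-n}$. Moreover, the following spaces are one-dimensional under the stated condition modulo $n-1$, and zero otherwise:
\begin{equation}\label{eq star}
\Hom^*(X_0,X_i)\colon\ i\equiv0,1;\qquad\Hom^*(X_i,Y)\colon\ i\equiv0;\qquad\Hom^*(Y,X_i)\colon\ i\equiv1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm D}]
Let $L$ be the module $\kb[x]/(x^2)$ at the vertex $0$. Put $L_d=L\sh{-d}[-d]$ and $Y_d=Y\sh{-d}[-d]$. Then $Y_3=\nu^{-1}Y$, and there are triangles
\begin{equation}\label{eq L}
Y_{d-1}[-1]\to L_d\to Y_d\to Y_{d-1}.
\end{equation}
The module $P(m)$ is zero in $\cald$, and it is filtered by $S(m)$, $L\sh2$ and the $S(j)\sh3$ with $1\le j\le m-2$. Using \eqref{eq shifts}, we see that $L_d$ is an iterated extension of the objects $X_i$ with $(d-1)(m-1)<i\le d(m-1)$, each taken once.

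By \eqref{eq star}, $\Hom^*(Y,L_1)$ is one-dimensional, and $\Hom^*(Y,L_d)=0$ for $d=2,3$. The map $Y[-1]\to L_1$ is nonzero, because $Y_1$ is indecomposable. Hence \eqref{eq L} shows that $\Hom^*(Y,Y_d)=0$ for $d=1,2,3$.

Complete a nonzero element of $\Hom_\cald(Y_3,X_0)\cong D\Hom_\cald(X_0,Y)$ to a triangle
\[Y_3\to X_0\to Y'\to Y_3[1].\]
We compute the morphisms involving $Y'$.
\begin{itemize}
\item $\Hom^*(Y,Y')=0$, since $\Hom^*(Y,X_0)=\Hom^*(Y,Y_3)=0$.
\item $\Hom^*(Y',Y)=0$. Indeed, $\Hom^*(X_0,Y)\to\Hom^*(Y_3,Y)$ is a map of one-dimensional spaces, and it is nonzero by Serre duality.
\item The space $\Hom^*(Y_3,X_i)\cong D\Hom^*(X_i,Y)$ vanishes unless $i\equiv0$, and in that case $\Hom^*(X_0,X_i)$ maps isomorphically onto it. So $\Hom^*(Y',X_i)=0$ unless $i\equiv1$, and $\Hom^*(Y',X_1)\cong\Hom^*(X_0,X_1)$ is $\kb$ in degree one. By Serre duality, $\Hom^*(X_i,Y')=0$ unless $i\equiv0$.
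\item $\Hom^*(Y',Y')\cong\Hom^*(Y_3,Y_3)=\kb$, since $\Hom^*(Y',X_0)$ and $\Hom^*(X_0,Y_3)\cong\Hom^*(X_{2-n},Y)$ vanish.
\end{itemize}
Together with Lemma~\ref{lem homs}, this shows that the graded endomorphism algebra of $Y\oplus Y'\oplus X_1\oplus\dots\oplus X_{n-2}$ is the Ext-algebra of the simple representations of the quiver
\[\xymatrix@R3pt@C18pt{Y\ar[dr]\\&X_1\ar[r]&X_2\ar[r]&\cdots\ar[r]&X_{n-2}.\\Y'\ar[ur]}\]
It admits no higher $A_\infty$-products, for degree reasons. Hence these objects generate a thick subcategory equivalent to $\cald^b(\textup{mod}\,\kb\mathbb D_n)$. This subcategory contains $L_1,L_2,L_3$, hence $Y_3$, and hence $X_0$. By \eqref{eq shifts} and \eqref{eq L}, it then contains all graded simple modules. Thus $\cald\cong\cald^b(\textup{mod}\,\kb\mathbb D_n)$.

Since $X_j\sh1\cong\tau^aX_j$, the functor $\sh1$ acts on $\ZZ\mathbb D_n$ as $\tau^a\phi$, with $\phi$ of finite order. Forgetting the grading preserves indecomposables and Auslander-Reiten sequences, and it identifies two indecomposables exactly if they differ by a degree shift, see \cite{GG}. So the gradable objects form a finite Auslander-Reiten component $\ZZ\mathbb D_n/\tau^a\phi$ of $\scmp B$. A finite component has no nonzero morphisms to or from other components, and this one contains all simple modules. Therefore it is all of $\scmp B$. Now $\phi=1$ by Proposition~\ref{prop list}, and Lemma~\ref{lem standard} completes the proof.
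\end{proof}

\section{Traces and nondegenerate potentials}\label{sect traces}
Throughout this section, $B$ is a CM-finite 2-Calabi-Yau tilted algebra with quiver $Q$. We show that the blocks of kinds (ii) and (iii) are detected by the space $B/[B,B]$, and that they obstruct nondegeneracy.

\subsection{Blocks that are 2-cluster categories}
\begin{prop}\label{prop rigid}
If all blocks of $\scmp B$ are of kind \textup{(i)}, then $\rad B\subseteq[B,B]$.
\end{prop}
\begin{proof}
Write $B=e\Lambda e$ and $I=\Lambda e\Lambda$, and consider the exact sequences of $\Lambda$-bimodules
\[0\to K\to\Lambda e\otimes_Be\Lambda\to I\to0,\qquad0\to I\to\Lambda\to\Lambda/I\to0.\]
The component of $\Lambda/I$ at a pair of syzygies $(X,Y)$ is $\sHom(X,Y)$. The component of $K$ is the kernel of $Y\otimes_B\Hom_B(X,B)\to\Hom_B(X,Y)$, which is
\[\operatorname{Tor}_2^B(Y,\operatorname{Tr}X)\cong\operatorname{Tor}_1^B(\Omega Y,\operatorname{Tr}X)\cong\sHom(X,\Omega Y).\]
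The Hochschild homology $H_0(\Lambda,K)$ is thus a quotient of $\bigoplus_X\sHom(X,\Omega X)$. The standard bimodule presentation of $\Lambda$ shows that $H_1(\Lambda,\Lambda/I)$ is a subquotient of the sum of the spaces $\sHom(Y,X)$ over all arrows $X\to Y$ of the Auslander-Reiten quiver. Both sums vanish by \eqref{eq range}, because neither $-h$ nor $-1$ is congruent modulo $2(h+1)$ to an integer in $[0,h-2]$.

Consequently the map
\[B/[B,B]=H_0(\Lambda,\Lambda e\otimes_Be\Lambda)\to H_0(\Lambda,I)\to\Lambda/[\Lambda,\Lambda]\]
is injective, and the claim follows from \eqref{eq Lenzing}.
\end{proof}

\subsection{Blocks that force a loop}
\begin{lemma}\label{lem loop}
If $\scmp B$ has a block of kind \textup{(iii)}, or of kind \textup{(ii)} with $a=1$, then $Q$ has a loop.
\end{lemma}
\begin{proof}
For every syzygy $M$ there is an exact sequence
\begin{equation}\label{eq rad}
\Hom_B(M,P(j))\to\Hom_B(M,S(j))\to\Ext^1_B(M,\rad P(j))\to0.
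\end{equation}
So $\rad P(j)$ is rigid if there is no loop at $j$. By the horseshoe lemma, every syzygy is, up to projective summands, an iterated extension of the modules $\rad P(j)$, see also \cite[Section 2]{SS4}. Hence some $\rad P(j)$ has an indecomposable summand $X$ in the given block. In case (iii) we may take $X$ short, by Lemma~\ref{lem parity}. Let $x\in\ZZ\Delta$ lift $X$. Then $D\Ext^1_B(X,X)\cong\sHom(X,\tau X)$ contains $\Hom(x,\tau^{1-a}x)$. This space is nonzero, trivially if $a=1$ and by \eqref{eq short} in case (iii). So there is a loop at $j$.
\end{proof}

\subsection{A family of syzygies with non-constant trace}
In this subsection, suppose that $\scmp B$ has a block of kind (ii) with $a\ge2$. Then $h+1\ge2a$, so $h\ge a+1$. Let $A=\kb[s]/(s^{a+1})$. A \emph{deformation} of a $B$-module $M$ over $A$ is a $B\otimes A$-module that is free over $A$ and reduces to $M$ modulo $s$.

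\begin{prop}\label{prop family}
There exist syzygies $M_i$, $i\in\ZZ/a$, a deformation $M_A$ of $M=\bigoplus_iM_i$ over $A$, and a linear combination $c$ of non-constant cycles in $Q$, such that
\[\dim\Ext^1_B(M_i,M_j)=\delta_{i+1,j}\qquad\text{and}\qquad\tr(c\mid M_A)=s^a.\]
\end{prop}
\begin{proof}
Let $H$ be the path algebra of the oriented $a$-cycle modulo $J^h$. It is self-injective with stable Auslander-Reiten quiver $\ZZ\mathbb A_{h-1}/\tau^a$. By Lemma~\ref{lem standard}, there is a fully faithful triangle functor $\Psi\colon\underline{\textup{mod}}\,H\to\scmp B$. Let $U_{i,\ell}$ be the uniserial $H$-module with top $i$ and length $\ell$, and put $U_i=U_{i,1}$. Choose syzygies $M_i\cong\Psi U_i$. They have the required extensions.

\emph{Step 1: Lift the uniserial modules.} We construct syzygies $X_{i,\ell}$ for $0\le\ell\le h$, starting with $X_{i,0}=0$ and $X_{i,1}=M_i$, and commutative diagrams with exact rows
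\[\xymatrix@R16pt{0\ar[r]&X_{i+1,\ell}\ar[r]^\iota\ar[d]^\pi&X_{i,\ell+1}\ar[r]\ar[d]^\pi&M_i\ar[r]\ar@{=}[d]&0\\
0\ar[r]&X_{i+1,\ell-1}\ar[r]^\iota&X_{i,\ell}\ar[r]&M_i\ar[r]&0.}\]
We require that the maps $\pi$ are surjective, and that $X_{i,\ell}\to M_i$ is isomorphic in $\scmp B$ to the image under $\Psi$ of $U_{i,\ell}\to U_i$.

For $1\le\ell<h$, the space $\Ext^1_H(U_i,U_{i+1,\ell})$ is one-dimensional. It is spanned by the extension $U_{i,\ell+1}$, and it maps isomorphically onto $\Ext^1_H(U_i,U_{i+1})$. So for $\ell=1$ we can take any non-split top row. For $1<\ell<h$, the map $\Ext^1_B(M_i,X_{i+1,\ell})\to\Ext^1_B(M_i,X_{i+1,\ell-1})$ is an isomorphism of one-dimensional spaces, and we take the preimage of the bottom row. The requirements are then met for $\ell+1$.

\emph{Step 2: Construct an exact functor.} The $B$-module $\calm=\bigoplus_iX_{i,h}$ is projective, since it is zero in $\scmp B$. Let the arrow $i\to i+1$ act on $\calm$ by $\iota\pi\colon X_{i+1,h}\to X_{i,h}$. A path of length $\ell$ acts by $\iota^\ell\pi^\ell$. Hence $\calm$ is an $H$-$B$-bimodule, and $U_{i,\ell}\otimes_H\calm\cong X_{i,\ell}$. As $\dim\calm=h\dim(\calm/J\calm)$, the left $H$-module $\calm$ is projective. Thus
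\[\Phi=-\otimes_H\calm\colon\textup{mod}\,H\to\cmp B\]
is exact and preserves projectives. The induced triangle functor is bijective on the spaces $\sHom(U_i,U_j[p])$ for $p=0,1$, since the extensions $X_{i,2}$ do not split. Because $[2]$ permutes the simple $H$-modules, the same holds for all $p$. So this functor is fully faithful.

The right adjoint $\Phi'=\Hom_B(\calm,-)$ is exact. Moreover $\Phi'B$ is injective, hence projective, because $\Hom_B(\Phi-,B)$ is exact. The adjunction therefore descends to the stable categories, where its unit is invertible. For $U=\bigoplus_iU_i$, it follows that the unit $U\to\Phi'\Phi U$ is injective with projective cokernel.

\emph{Step 3: Compute the trace.} Let $U_A$ be the deformation of $U$ with $A$ at each vertex and multiplication by $s$ on each arrow. It is an $H$-module since $h\ge a+1$. If $z$ is the cycle of length $a$ at the vertex $0$, then $\tr(z\mid U_A)=s^a$. Put $M_A=\Phi U_A$.

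Both functors are exact, so they take deformations to deformations. Hence $U_A\to\Phi'M_A$ is injective, and its cokernel is a deformation of a projective $H$-module. Such a deformation is trivial, so $z$ has trace zero on it. Thus $\tr(z\mid\Phi'M_A)=s^a$.

Decompose $\calm$ into indecomposable projective $B$-modules. Then $z$ acts on $\calm$ by a matrix with entries in $B$. If $c$ is the sum of its diagonal entries, then $\tr(c\mid M_A)=\tr(z\mid\Phi'M_A)=s^a$. The constant paths in $c$ contribute an element of $\kb$ to this trace, and the other terms contribute an element of $sA$. We may therefore omit the constant paths.
\end{proof}

\subsection{Deforming the potential}
From now on, let $B=\Jac(Q,W)$, let $T$ be the canonical cluster-tilting object, and put $R=\kb[[s]]$.

\begin{lemma}\label{lem red}
There is a sequence of mutations that takes $T$ to $T[1]$.
\end{lemma}
\begin{proof}
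The functor $\Hom(T,-)$ gives a bijection, compatible with mutation, from cluster-tilting objects to support $\tau$-tilting $B$-modules \cite[Theorem 4.1]{AIR}. It sends $T[2]$ to $DB$ and $T[1]$ to $0$. The torsion class $\operatorname{Fac}DB$ is dual to $\cmp B^{\rm op}$, which in turn is dual to $\cmp B$. So it has finitely many indecomposables. Every nonzero support $\tau$-tilting module has a mutation that generates a strictly smaller torsion class \cite[Theorem 2.35]{AIR}. Hence finitely many mutations lead from $T[2]$ to $T[1]$. Now shift and reverse this sequence.
\end{proof}

\begin{lemma}\label{lem nil}
Suppose that $W$ is nondegenerate. Let $c$ be a linear combination of non-constant cycles, and let $t\in sR$. Let $N$ be a representation of $Q$ in free $R$-modules of finite rank that is nilpotent modulo $s$ and satisfies the Jacobian relations of $W+tc$. Then $\tr(c\mid N)=0$.
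\end{lemma}
\begin{proof}
Let $\mathbb K$ be an algebraic closure of $\kb((s))$. As an abstract field, it is isomorphic to $\mathbb C$. We first check that $W+tc$ is nondegenerate over $\mathbb K$. Consider any potential over $R$ whose reduction modulo $s$ is nondegenerate. The quadratic part of a premutation is given by one matrix for each pair of vertices, and these matrices have maximal rank modulo $s$. A linear change of arrows over $R$ therefore brings the quadratic part to the form $\sum a_jb_j$, where the remaining arrows form no 2-cycle. The splitting in \cite[Theorem 4.6]{DWZ} then uses only ring operations. So the mutation is defined over $R$, and it specializes to the mutations over $\kb$ and over $\mathbb K$. The claim follows by induction.

Let $B_R$ be the Jacobian algebra of $W+tc$ over $R$, completed with respect to $s$ and the arrows. Since $B_R/sB_R=B$, the $R$-module $B_R$ is generated by $\dim B$ elements. The truncations of the complete Jacobian algebra $B'$ of $W+tc$ over $\mathbb K$ are quotients of $B_R\otimes_R\mathbb K$. Hence $B'$ is itself such a quotient, and
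\begin{equation}\label{eq dim}
\dim_{\mathbb K}B'\le\dim_{\mathbb K}B_R\otimes_R\mathbb K\le\dim_\kb B.
\end{equation}

Let $T'$ be the canonical cluster-tilting object for $B'$. Apply to it the sequence of Lemma~\ref{lem red}. By Theorem~\ref{thm cat}, the summands of the result have the same indices as those of $T'[1]$. Rigid objects are determined by their indices \cite{DK}, so the result is $T'[1]$. Applying Theorem~\ref{thm cat} again, we get
\[\dim B'=\dim\Hom(T',T'[2])=\dim\Hom(T,T[2])=\dim B.\]
So equality holds in \eqref{eq dim}, and the arrows generate a nilpotent ideal of $B_R\otimes_R\mathbb K=B'$. Since $N$ is a $B_R$-module, $c$ acts nilpotently on $N\otimes_R\mathbb K$.
\end{proof}

\begin{prop}\label{prop deg}
If $\scmp B$ has a block of kind \textup{(ii)} with $a\ge2$, then $W$ is degenerate.
\end{prop}
\begin{proof}
Let $M$, $M_A$ and $c$ be as in Proposition~\ref{prop family}. Let $V$ be the space of representations of $Q$ on the underlying vector spaces of $M$. Since $M$ is nilpotent, $f=\tr W$ and $g=\tr c$ are well-defined formal power series on $V$ centered at $M$. They are invariant under base change. Below, a \emph{point} has coordinates in $A$ or $R$ and reduces to $M$, and $t$ lies in the maximal ideal. A point satisfies the Jacobian relations of $W+tc$ if and only if it is a critical point of $f+tg$.

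The kernel $Z$ of the Hessian of $f$ at $M$ consists of the first order deformations of the $B$-module $M$. It contains the tangent space $O$ to the orbit of $M$, and $Z/O=\Ext^1_B(M,M)$. The torus $(\kb^*)^a$ that rescales the summands $M_i$ acts on $V$ and fixes $M$. Choose torus-stable decompositions $Z=O\oplus E$ and $V=Z\oplus V'$. Then $E$ has coordinates $x_i$, $i\in\ZZ/a$, one for each space $\Ext^1_B(M_i,M_{i+1})$. The invariants of the torus in these coordinates are generated by $u=\prod_ix_i$.

The slice $M+E+V'$ is transverse to the orbit. So every point is conjugate to a point of the slice, and a point of the slice is critical for $f+tg$ if and only if it is critical for the restriction to the slice. The Hessian of $f$ is nondegenerate on $V'$. By the implicit function theorem, the equations $\partial_{V'}(f+tg)=0$ on the slice have a unique formal solution $M(x,t)=M+x+v(x,t)$ with $v(x,t)\in V'$. By uniqueness, this solution is equivariant. Therefore
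\[(f+tg)(M(x,t))=\psi(u,t)\]
for some $\psi\in\kb[[u,t]]$. By the chain rule, $g(M(x,t))=\psi_t(u,t)$, and $M(x,t)$ is a critical point if and only if
\begin{equation}\label{eq crit}
(u/x_i)\,\psi_u(u,t)=0\quad\text{for all }i.
\end{equation}

The deformation $M_A$ is conjugate to $M(x,0)$ for some $x_i\in sA$, and then $u=\kappa s^a$ with $\kappa\in\kb$. The equation $\psi_t(\kappa s^a,0)=\tr(c\mid M_A)=s^a$ shows that $\kappa\ne0$ and $\psi_{ut}(0,0)\ne0$. Multiplying \eqref{eq crit} by $x_i$ then gives $\psi_u(0,0)=0$. Hence there is a power series $t(u)\in u\kb[[u]]$ with $\psi_u(u,t(u))=0$.

Suppose that $W$ is nondegenerate. Since $a\ge2$, the values $x=0$ and $t=s$ solve \eqref{eq crit} over $R$. Lemma~\ref{lem nil} gives $\psi_t(0,s)=0$. Thus $\psi_t$ is the product of $u$ and a unit of $\kb[[u,t]]$. The values $x_i=s$ and $t=t(s^a)$ also solve \eqref{eq crit} over $R$. The trace of $c$ on the corresponding representation is $\psi_t(s^a,t(s^a))\ne0$, which contradicts Lemma~\ref{lem nil}.
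\end{proof}

\section{Proof of the main results}\label{sect proof}

\begin{proof}[Proof of Theorem~\ref{thm A}]
The condition is necessary by Proposition~\ref{prop list} and Lemma~\ref{lem standard}. For the converse, it suffices to realize each block, since we can take disjoint unions of quivers. The oriented $a$-cycle $z$ with potential $z^r$, where $ra\ge3$, defines the self-injective Nakayama algebra of Loewy length $ra-1$. By Lemma~\ref{lem standard}, its stable category is $\calc(\mathbb A_{ra-2},a)$. This covers kind (ii) and type $\mathbb A$ in kind (i). Jacobian algebras realizing the 2-cluster categories of types $\mathbb D$ and $\mathbb E$ are given in \cite{SS3}. Kind (iii) is realized in Theorem~\ref{thm D}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm B}]
Proposition~\ref{prop rigid} shows that (c) implies (b), and (b) implies (a) by \cite{DWZ}. Suppose (a). Then $Q$ has no loops, so Lemma~\ref{lem loop} and Proposition~\ref{prop deg} exclude all blocks of kinds (ii) and (iii). By Theorem~\ref{thm A}, this proves (c).
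\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor C}]
(a) A block has quiver $\ZZ\Delta/\tau^{h+1}$, and $\tau=\Omega^{-2}$. This gives the number of objects and the period. By \eqref{eq range}, we have $\Ext^1_B(X,X)\cong D\sHom(X,\tau X)=0$.

(b) The sequence of Lemma~\ref{lem red} produces the negatives of the initial $g$-vectors, by Theorem~\ref{thm cat}. So it is a reddening sequence.

(c) Let $W,W'$ be two potentials on $Q$ that satisfy the hypotheses. Both are rigid by Theorem~\ref{thm B}. The automorphisms of $\kb Q/J^\ell$ that fix the vertices act on the vector space of potentials modulo $J^\ell$ and cyclic equivalence. The tangent space to the orbit of $W$ is spanned by the cycles $q\,\partial_\alpha W$, with $q$ a path parallel to $\alpha$. By rigidity, it is the whole space. So the orbits of $W$ and $W'$ are open, and hence equal. For large $\ell$, this shows that the two Jacobian algebras are isomorphic.

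(d) For $M=\rad P(i)$, the first map in \eqref{eq rad} is zero. So the number of arrows from $i$ to $j$ is $\dim\Ext^1_B(\rad P(i),\rad P(j))$, and the claim follows from (c).
\end{proof}

\appendix
\section{A syzygy that is not $\tau$-rigid}
In this appendix, $\tau$ is the Auslander-Reiten translation of $\textup{mod}\,B$.

\begin{prop}
There is a dimer tree algebra $B$ with an indecomposable syzygy $M$ such that $\Hom_B(M,\tau M)\ne0$.
\end{prop}
\begin{proof}
Let $Q$ be the quiver
\[\xymatrix@R18pt@C20pt{7\ar[r]&1\ar[d]&5\ar[l]&4\ar[l]\ar[r]&8\ar[d]\\
6\ar[u]&2\ar[l]\ar[rr]&&3\ar[u]&9\ar[l]}\]
We denote a path by its sequence of vertices. The three chordless cycles form a chain in the dual graph, and $W=12671-123451+34893$ defines a dimer tree algebra $B$ in the sense of \cite{SS2}. Its relations are $2671=23451$ and $4893=45123$, together with the vanishing of
\[6712,\quad7126,\quad1267,\quad34512,\quad51234,\quad12345,\quad8934,\quad9348,\quad3489.\]
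Let $M$ be the module with the following basis and action of the arrows, where the subscripts indicate the vertices.
\[\xymatrix@R14pt@C18pt{u_1\ar[r]&u_2\ar[r]\ar[d]&u_3\ar[r]&u_4\ar[r]&u_8\\
&v_6&v_2\ar[l]\ar[r]&v_3&v_9\ar[l]}\]
An endomorphism multiplies $u_1$ and $v_9$ by scalars $\lambda$ and $\mu$. Since the arrow $2\to3$ acts bijectively, it multiplies $v_2$ by $\mu$, and then $v_6$ forces $\lambda=\mu$. So $M$ is indecomposable.

The relations show that
\[u_1\mapsto(71,\,451),\qquad v_2\mapsto(0,\,4512),\qquad v_9\mapsto(0,\,489)\]
defines a homomorphism $M\to P(7)\oplus P(4)$. The socle of $M$ is spanned by $u_8,v_6,v_3$, which map to the paths $712348$, $45126$ and $45123$. These are nonzero, because no equivalent path contains a zero relation. So the homomorphism is injective, and $M$ is a syzygy.

Let $N$ be the quotient of $M$ by the span of $u_8$ and the $v_i$, and denote its basis by $n_1,\dots,n_4$. Modify the representation $N\oplus M$ by letting the arrow $3\to4$ send $v_3$ to $n_4$. All terms of the relations still act as zero, so we obtain an extension of $M$ by $N$. A splitting would have to fix $v_9$, but the path $934$ annihilates $v_9$ in $M$ and not in the extension. Thus $\Ext^1_B(M,N)\ne0$. By the theorem of Auslander and Smal\o, see \cite[Proposition 1.2]{AIR}, $\Hom_B(M,\tau M)=0$ holds if and only if $\Ext^1_B(M,\operatorname{Fac}M)=0$. Hence $M$ is not $\tau$-rigid.
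\end{proof}

\end{document}
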